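\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\C{{\mathbb C}}
\newcommand\Q{{\mathbb Q}}
\newcommand\Z{{\mathbb Z}}
\newcommand\F{{\mathbb F}}
\newcommand\h{\mathrm{h}}
\newcommand\g{\mathrm{g}}
\newcommand\Nm{\mathrm{N}}
\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\ga{\gamma}
\newcommand\bt{{\mathbf t}}
\newcommand\ba{{\mathbf a}}
\newcommand\bb{{\mathbf b}}
\newcommand\bz{{\mathbf z}}
\newcommand\fa{{\mathfrak a}}
\newcommand\fb{{\mathfrak b}}
\newcommand\fc{{\mathfrak c}}
\newcommand\fp{{\mathfrak p}}
\newcommand\fr{{\mathfrak r}}
\newcommand\fs{{\mathfrak s}}
\newcommand\cE{{\mathcal E}}
\newcommand\cL{{\mathcal L}}
\newcommand\cP{{\mathcal P}}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
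\numberwithin{equation}{section}

\begin{document}

\title[Sharp form of Cassels' embedding theorem]
{Sharp form of Cassels' $p$-adic embedding theorem for finitely generated fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Cassels proved that a finitely generated field of characteristic zero can be embedded in some $\Q_p$ so that finitely many prescribed non-zero elements become units. We bound the least such $p$, in every transcendence degree. The bound is polynomial in the degree and in the heights of the generators, and it is linear, with the best possible constant, in the heights of the prescribed elements. For number fields it replaces an exponential bound of Dubickas, Sha and Shparlinski. The uniformity in the field rests on the recent zero-free half-planes for Dedekind zeta functions. Conversely, we show that the best conceivable error term is equivalent to the Riemann Hypothesis for these functions.
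\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Let $K$ be a finitely generated extension of $\Q$, and let $\be_1,\ldots,\be_n\in K^*$. Call a prime $p$ \emph{admissible} if some embedding $\sigma:K\hookrightarrow\Q_p$ satisfies
$$
|\sigma(\be_i)|_p=1,\qquad i=1,\ldots,n.
$$
Cassels~\cite{Cas} showed that infinitely many primes are admissible. We write $p_0$ for the least one.

Suppose that $K=\Q(\al_1,\ldots,\al_m)$ is a number field of degree $d\ge2$ and discriminant $D_K$. Let $\h$ be the absolute logarithmic Weil height, and put
\begin{equation}\label{AB}
A=\sum_{i=1}^m\h(\al_i),\qquad B=d\sum_{i=1}^n\h(\be_i).
\end{equation}
Dubickas, Sha and Shparlinski~\cite[Theorem~1.2]{DSS} proved that
\begin{equation}\label{old}
p_0\le m^d\exp(dA)\bigl(dnA+B+dn\max\{1,\log m\}\bigr)^{O(d^2)}.
\end{equation}
They asked how close their bounds are to the truth, and gave an example with $p_0\ge(1+o(1))B/d$.

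The problem is governed by small prime ideals of degree one. These are well understood under the Generalized Riemann Hypothesis; see~\cite{GM,LO}. Following OpenAI's zero-free half-plane for Dirichlet $L$-functions~\cite{OAI}, Cureton and Thorner~\cite{CT} showed, with a formalization in Lean, that no Dedekind zeta function vanishes in $\Rea s>31/32$. The Main Theorem of Liu~\cite{Liu} moves the boundary to $0.874886\ldots$, and we use it in the following form.

\begin{theorem}[Liu]\label{QRH}
For every number field $k$, the function $\zeta_k(s)$ has no zeros with $\Rea s>0.8749$.
\end{theorem}

From a zero-free half-plane $\Rea s>\theta$, Frei, Sofos and Widmer~\cite[Theorem~1.1]{FSW} derive a Chebotarev theorem. It counts the prime ideals of $K$ of norm at most $x$ with error $O_\theta(x^\theta\log(|D_K|x^d))$. Baldwin and Sivek~\cite[Theorem~2.1]{BS} deduce that an irreducible polynomial of degree $d$ and height $H$ has a root modulo a prime bounded polynomially in $d$ and $\log H$. These are the closest earlier results, and their arguments also lead to a polynomial bound for $p_0$ in number fields. Our aim is to find the exact main term and the exact exponent of the error term, and to do so for all the fields in Cassels' theorem.

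\subsection{Main results}
We first state the improvement of~\eqref{old}.

\begin{theorem}\label{main}
For every number field $K$ of degree $d\ge2$, in the notation~\eqref{AB},
$$
p_0\le 2B+O\bigl(B^{7/8}\log|D_K|+(\log|D_K|)^8\bigr).
$$
In particular, for every $\varepsilon>0$,
$$
p_0\le(2+\varepsilon)\,d\sum_{i=1}^n\h(\be_i)
+O_\varepsilon\Bigl(\Bigl(d^2\sum_{i=1}^m\h(\al_i)+d\log d\Bigr)^8\Bigr).
$$
\end{theorem}

Now let $K$ be any finitely generated extension of $\Q$. Fix a transcendence basis $\bt=(t_1,\ldots,t_r)$, $r\ge0$, and write
$$
K=\Q(\bt)(\al_1,\ldots,\al_m),\qquad d=[K:\Q(\bt)].
$$
Let $k$ be the \emph{constant field} of $K$, that is, the algebraic closure of $\Q$ in $K$, and let $e=[k:\Q]$.

For $\ga\in K$, let $F_\ga\in\Z[\bt,X]$ be the characteristic polynomial of $\ga$ for the extension $K/\Q(\bt)$, scaled so that its coefficients have no common factor in $\Z[\bt]$. With $M$ the Mahler measure and $\deg_\bt$ the total degree in $\bt$, define the arithmetic and geometric heights
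$$
\h(\ga)=\frac1d\log M(F_\ga),\qquad \g(\ga)=\frac1e\deg_\bt F_\ga;
$$
compare Moriwaki~\cite{Mor}. Finally, put
\begin{gather*}
A=\sum_{i=1}^m\h(\al_i),\qquad \Gamma=\sum_{i=1}^m\g(\al_i),\qquad U=A+r\Gamma+\log(2d),\\
B=\sum_{i=1}^n\bigl(e\,\h(\be_i)+\g(\be_i)\bigr).
\end{gather*}
If $r=0$, then $k=K$, $\h$ is the Weil height and $\g=0$, so this agrees with~\eqref{AB}.

\begin{theorem}\label{general}
Let $1/2\le\theta<1$ be such that $\zeta_k(s)$ has no zeros with $\Rea s>\theta$. Put
$$
Z=\bigl(\log(3|D_k|)\bigr)^{1/(1-\theta)}+d^2\Gamma U,\qquad T=4+B/Z.
$$
Then
$$
p_0\le 2B+O_\theta\bigl(ZT^\theta\log^2T\bigr).
$$
\end{theorem}

\begin{corollary}\label{cor}
Let $\varepsilon>0$.
\begin{itemize}
\item[(i)] For every $K$ we have $p_0\le(2+\varepsilon)B+O_\varepsilon\bigl((d^2U)^8\bigr)$.
\item[(ii)] If $k=\Q$, then $p_0\le(2+\varepsilon)B+O_\varepsilon(1+d^2\Gamma U)$.
\end{itemize}
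\end{corollary}

The constant $2$ cannot be lowered for any field, and the zeros of $\zeta_k$ determine the exponent of the error term.

\begin{theorem}\label{sharp}
Fix $K$ and $\bt$. Let $p_K(b)$ be the maximum of $p_0$ over all $n$ and all $\be_1,\ldots,\be_n\in K^*$ with $B\le b$. Then
$$
p_K(b)=(2+o(1))b,\qquad b\to\infty.
$$
Moreover, the infimum of those $\lambda>0$ for which $p_K(b)\le2b+O_{K,\bt,\lambda}(b^\lambda)$ as $b\to\infty$ equals the supremum of the real parts of the zeros of $\zeta_k$.
\end{theorem}

By Corollary~\ref{cor}(ii), if $k=\Q$ and $d,r,\Gamma$ are bounded, then $p_0=O(1+A+B)$. One might hope for such a linear bound in number fields of given degree. It fails in every degree.

\begin{theorem}\label{nonlinear}
For every $d\ge2$ there is $c_d>0$ with the following property. There are number fields $K=\Q(\al_1,\al_2)$ of degree $d$, with $A$ arbitrarily large, which embed in no $\Q_p$ with $p\le c_dA\log A$.
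\end{theorem}

The papers~\cite{CT,Liu,OAI} are recent preprints, so we record where they are needed. Theorem~\ref{QRH} is used only in Theorem~\ref{main}, Corollary~\ref{cor}(i) and Theorem~\ref{nonlinear}. If~\cite{CT} is used instead, these results hold with any $\lambda\in(31/32,1)$ in place of $7/8$ and with $1/(1-\lambda)$ in place of $8$. Without any information on zeros, we can still reduce the exponent in~\eqref{old}.

\begin{theorem}\label{elementary}
For every number field $K$ of degree $d\ge2$,
$$
p_0\le\exp(dA)(d+A+B)^{O(d)}.
$$
\end{theorem}

\subsection{Approach}
Every embedding of $K$ in $\Q_p$ restricts to an embedding of $k$. We show that few embeddings of $k$ fail to extend in the required way, and then we count all the embeddings of $k$.

Section~\ref{sec:heights} relates the heights $\h$ and $\g$ to ideals of $k$.

Section~\ref{sec:extend} contains the main argument. We restrict the cover defined by $K/k(\bt)$ to a line. Ruppert's differential equation~\cite{Rup}, in the form given by Gao~\cite{Gao}, controls the primes modulo which the resulting curve becomes reducible. At the other primes, Weil's theorem supplies about $p$ embeddings of $K$. Two further observations yield the sharp constant. If some $\be_i$ has a zero or a pole along an irreducible fibre, then all its conjugates do. Also, the specializations of $\bt$ can be chosen so that at most $2\sum\g(\be_i)$ of our embeddings fail.

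Section~\ref{sec:primes} counts the embeddings of $k$. The upper bounds follow in Section~\ref{sec:upper}, and the lower bounds in Section~\ref{sec:lower}.

The notations $V=O(W)$ and $V\ll W$ have their usual meaning. Implied constants are absolute unless a dependence is indicated.

\section{Heights in finitely generated fields}\label{sec:heights}

\subsection{Definitions and main results}
For a non-zero complex polynomial $P$ in several variables, $\log M(P)$ is the mean of $\log|P|$ over the unit torus. We use the following standard facts; see~\cite[Section~1.6]{BG} and~\cite{Mah62}. The measure $M$ is multiplicative, and $M(P)\ge1$ if $P$ has integer coefficients. The leading and constant coefficients of $P$ with respect to any one variable have measure at most $M(P)$. If $\|P\|_1$ is the sum of the moduli of the coefficients and $d_1,d_2,\ldots$ are the partial degrees, then
\begin{equation}\label{length}
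\|P\|_1\le2^{d_1+d_2+\cdots}M(P).
\end{equation}

For a non-zero polynomial $P$ over $k$, let $\fc(P)$ be the fractional ideal generated by its coefficients, and put
$$
\mu(P)=\sum_{\tau:k\hookrightarrow\C}\log M(P^\tau)-\log\Nm\fc(P).
$$
Let $\nu=d/e=[K:k(\bt)]$. For $\ga\in K$, let $G_\ga\in k[\bt,X]$ be the characteristic polynomial of $\ga$ for $K/k(\bt)$, scaled so that its coefficients have no common factor in $k[\bt]$. It is determined up to a factor in $k^*$.

\begin{lemma}\label{content}
{\rm(i)} For $\ga\in K$ we have $\deg_\bt G_\ga=\g(\ga)$ and $\mu(G_\ga)=d\,\h(\ga)$.

{\rm(ii)} Let $P$ and $R$ be non-zero polynomials over $k$. Suppose that the coefficients of $R$ are forms of degree $\kappa$ over $\Z$ in the coefficients of $P$, and that $M(R^\tau)\le CM(P^\tau)^\kappa$ for all $\tau$. Then the ideal $\fc(R)\fc(P)^{-\kappa}$ is integral, and
$$
\log\Nm\bigl(\fc(R)\fc(P)^{-\kappa}\bigr)\le\kappa\mu(P)+e\log C.
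$$
\end{lemma}

The next lemma carries the construction of~\cite[Theorem~2.1]{DSS} over to our setting.

\begin{lemma}\label{primitive}
There is $\al\in K$ with $K=\Q(\bt)(\al)$,
$$
\h(\al)\le A+2\log d\qquad\text{and}\qquad\g(\al)\le\Gamma.
$$
\end{lemma}

We fix such an $\al$, and write $G=G_\al$ and $\delta=\deg_\bt G$. The two lemmas give
\begin{equation}\label{sizeG}
\delta\le\Gamma,\qquad\mu(G)+e(r\delta+\nu)\ll dU.
\end{equation}

\begin{lemma}\label{disc}
We have $\log|D_k|\ll d^2U$. If $r=0$, then
$$
\log|D_K|\le d\log d+2d(d-1)A.
$$
\end{lemma}

\subsection{Proofs}

\begin{proof}[Proof of Lemma~\ref{content}]
By Gauss's lemma, $\prod_\tau P^\tau$ is a polynomial over $\Q$ with content $\Nm\fc(P)$. So $\mu(P)$ is the logarithmic Mahler measure of the primitive integer polynomial proportional to $\prod_\tau P^\tau$. In particular, $\mu(P)\ge0$.

By transitivity of the norm, $\prod_\tau G_\ga^\tau$ is a $\Q(\bt)$-multiple of $F_\ga$. Both polynomials are primitive over $\C[\bt]$, so the multiplier is constant. This proves~(i).

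In~(ii), integrality is clear. Since $\mu(R)\ge0$, we have
$$
\log\Nm\fc(R)\le\sum_\tau\log M(R^\tau)\le\kappa\sum_\tau\log M(P^\tau)+e\log C,
$$
which is the stated bound.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{primitive}]
After discarding redundant generators, we have $m\le d$. Let $\sigma$ run over the $d$ embeddings of $K$ over $\Q(\bt)$ into an algebraic closure of $K$. The polynomial $\prod_{\sigma\ne\mathrm{id}}\sum_ib_i(\sigma\al_i-\al_i)$ in $b_1,\ldots,b_m$ is non-zero of degree $d-1$. Hence there are integers $0\le b_i<d$ for which $\al=\sum_ib_i\al_i$ generates $K$ over $\Q(\bt)$.

Let $c_i\in\Z[\bt]$ be the leading coefficient of $F_{\al_i}$, and put
$$
\Phi=c_1\cdots c_m\prod_\sigma(X-\sigma\al)\in\Q(\bt)[X].
$$
Take a non-archimedean absolute value on $\Q(\bt)$ and extend it to the algebraic closure. Write $\|\cdot\|$ for the largest absolute value of a coefficient of a polynomial in $X$. Gauss's lemma gives
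$$
\|\Phi\|=|c_1\cdots c_m|\prod_\sigma\max\{1,|\sigma\al|\}\le\prod_i\|F_{\al_i}\|.
$$
The absolute values attached to the prime elements of $\Z[\bt]$ show that $\Phi\in\Z[\bt,X]$, so $F_\al$ divides $\Phi$ in this ring. The absolute value $\exp(\deg_\bt)$ shows that $\deg_\bt\Phi\le e\Gamma$. Thus $\g(\al)\le\Gamma$.

Almost every point $\bz$ of the unit torus has algebraically independent coordinates, and so defines an embedding $\Q(\bt)\hookrightarrow\C$. For the corresponding absolute value,
$$
\max\{1,|\sigma\al|\}\le d^2\prod_i\max\{1,|\sigma\al_i|\}.
$$
By Jensen's formula, $M(\Phi(\bz,X))\le d^{2d}\prod_iM(F_{\al_i}(\bz,X))$. Averaging the logarithms over $\bz$, we obtain
$$
\log M(F_\al)\le\log M(\Phi)\le2d\log d+dA. \qedhere
$$
\end{proof}

\begin{proof}[Proof of Lemma~\ref{disc}]
Silverman~\cite[Theorem~2]{Sil} proved that a projective point $\xi$ with field of definition $k$ satisfies
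$$
\log|D_k|\le e\log e+2e(e-1)\h(\xi).
$$
For the second assertion, take $\xi=(1:\al_1:\cdots:\al_m)$, whose height is at most $A$.

For the first, let $\xi$ be the point formed by the coefficients of $G$. The polynomial $F_\al$ has no repeated factor, so no two of the $G^\tau$ are proportional. Hence $\xi$ has field of definition $k$. By~\eqref{length} and~\eqref{sizeG},
$$
e\,\h(\xi)\le\mu(G)+e(r\delta+\nu)\log2\ll dU. \qedhere
$$
\end{proof}

\section{Extending embeddings of the constant field}\label{sec:extend}

\subsection{Main result}
Let $\cP_k$ be the set of prime ideals of $k$ with ramification index and residue degree one over $\Q$. Its members of norm $p$ correspond bijectively to the embeddings $k\hookrightarrow\Q_p$. Put
$$
\vartheta_k(x)=\sum_{\fp\in\cP_k,\ \Nm\fp\le x}\log\Nm\fp.
$$
We split $B$ as $B_1+B_2$ and define $y$ by
$$
B_1=e\sum_{i=1}^n\h(\be_i),\qquad B_2=\sum_{i=1}^n\g(\be_i),\qquad
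y=\bigl(\sqrt{2B_2}+3d\Gamma\bigr)^2.
$$

\begin{theorem}\label{extend}
There is a set $\cE\subseteq\cP_k$ with
$$
\sum_{\fp\in\cE}\log\Nm\fp\le2B_1+O(d^2\Gamma U)
$$
such that $\Nm\fp$ is admissible whenever $\fp\in\cP_k\setminus\cE$ and $\Nm\fp>y$. Consequently,
\begin{equation}\label{key}
\vartheta_k(p_0-1)\le\vartheta_k(y)+2B_1+O(d^2\Gamma U).
\end{equation}
\end{theorem}

\subsection{Preparations}
Given $\fp\in\cP_k$ of norm $p$, we regard $k$ as a subfield of $\Q_p$. We say that a polynomial $P$ over $k$ is \emph{normalized} at $\fp$ if $\ord_\fp\fc(P)=0$. This can always be achieved by scaling. A bar over a polynomial denotes reduction modulo $\fp$.

Since $k$ is algebraically closed in $K$, the polynomial $G$ is absolutely irreducible. In particular, if $\nu\ge2$, then $r\ge1$ and $\delta\ge1$. Below, $\ba$ and $\bb$ are $r$-tuples and $u$ is a single variable.

\begin{lemma}\label{ruppert}
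Let $\nu\ge2$. There is a non-zero $R\in k[\ba,\bb]$ of total degree at most $6\delta^2\nu$, whose coefficients are forms over $\Z$ of some degree $\kappa$ in the coefficients of $G$, with the following properties.
\begin{itemize}
\item[(i)] The integral ideal $\fr=\fc(R)\fc(G)^{-\kappa}$ satisfies $\log\Nm\fr\ll d^2\Gamma U$.
\item[(ii)] Suppose that $G$ is normalized at $\fp$, and that $\ba,\bb\in\overline\F_p^{\,r}$ satisfy $\overline R(\ba,\bb)\ne0$. Then $\overline G(\ba+\bb u,X)$ has degree $\nu$ in $X$, and it is separable and irreducible over $\overline\F_p(u)$.
\end{itemize}
\end{lemma}

Note that $\fr$ does not change when $G$ is scaled.

\begin{proof}
Put $f(u,X)=G(\ba+\bb u,X)$. As in~\cite{Gao,Rup}, consider the linear map
$$
\Psi_f(P,Q)=fP_X-Pf_X-fQ_u+Qf_u=f^2\bigl((P/f)_X-(Q/f)_u\bigr),
$$
where subscripts denote partial derivatives. Its domain is the space of pairs of polynomials with
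$$
\deg_uP<\delta,\quad\deg_XP\le\nu,\quad\deg_uQ\le\delta,\quad\deg_XQ<\nu,
$$
which has dimension $2\delta\nu+\delta+\nu$.

First embed $k$ in $\C$ and take general $\ba,\bb\in\C^r$. Then $\deg_uf=\delta$, and $f(0,X)$ is separable of degree $\nu$. By Bertini's theorem~\cite[Theorem~3.3.1]{Laz}, the inverse image of a general line under a dominant morphism from an irreducible variety to projective space is irreducible. Applied to the projection of $G=0$ to the $\bt$-space, this shows that the curve $f=0$ is irreducible. As $f(0,X)$ is separable, $f$ is irreducible in $\C[u,X]$.

We claim that the kernel of $\Psi_f$ is then spanned by $(f_u,f_X)$. Let $(P,Q)$ be in the kernel, and write
$$
\frac Qf=\sum_{j=1}^\nu\frac{c_j}{X-\xi_j},\qquad c_j=\frac{Q(u,\xi_j)}{f_X(u,\xi_j)},
$$
over the algebraic closure of $\C(u)$. The residue of $(Q/f)_u$ at $X=\xi_j$ is $dc_j/du$, whereas $(P/f)_X$ has zero residues. So the $c_j$ are constants. Being conjugate over $\C(u)$, they have a common value $c$, and $Q=cf_X$. Now $(P-cf_u)/f$ is independent of $X$, so $f$ divides $P-cf_u$. Comparing degrees in $u$ gives $P=cf_u$, which proves the claim.

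Hence the matrix of $\Psi_f$ in the monomial bases has a minor of order $2\delta\nu+\delta+\nu-1$ which is a non-zero polynomial in $\ba,\bb$. Let $R$ be the product of this minor and the Sylvester determinant, of order $2\nu-1$, of $f(0,X)$ and $f_X(0,X)$. Then $R$ is a non-zero determinant of order $\kappa\le6\delta\nu$. Each of its entries is a coefficient of $f$ multiplied by an integer of modulus at most $\delta\nu$.

The coefficients of $f$ are linear in those of $G$ and have degree at most $\delta$ in $\ba,\bb$. So $\deg R\le6\delta^2\nu$. For $(\ba,\bb)$ on the unit torus, the coefficients of $f^\tau$ have modulus at most $2^\delta\|G^\tau\|_1$. Thus, by~\eqref{length},
$$
M(R^\tau)\le\bigl(\kappa\delta\nu\,2^{(r+1)\delta+\nu}M(G^\tau)\bigr)^\kappa.
$$
Lemma~\ref{content}(ii) and~\eqref{sizeG} now give
$$
\log\Nm\fr\ll\delta\nu\bigl(\mu(G)+e(r\delta+\nu)\bigr)\ll d^2\Gamma U.
$$

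For~(ii), let $f=\overline G(\ba+\bb u,X)$. The Sylvester determinant is non-zero, so $f$ is separable of degree $\nu$ in $X$. The minor is non-zero, so $\dim\ker\Psi_f\le1$. Suppose that $f=f_1f_2$ in $\overline\F_p[u,X]$, with both factors of positive degree in $X$. Then the two pairs
$$
\bigl(f\,(f_i)_u/f_i,\ f\,(f_i)_X/f_i\bigr),\qquad i=1,2,
$$
lie in the kernel. They are linearly independent, because the functions $(f_i)_X/f_i$ of $X$ have disjoint non-empty sets of poles. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{extend}}
Let $S_i\in k[\bt]$ be the product of the leading and constant coefficients of $G_{\be_i}$ with respect to $X$. It is non-zero since $\be_i\ne0$. Put
$$
S=S_1\cdots S_n,\qquad\fs=\prod_{i=1}^n\fc(S_i)\fc(G_{\be_i})^{-2}.
$$
The ideal $\fs$ does not depend on the scaling of the $G_{\be_i}$. By Lemma~\ref{content}, it is integral, and
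\begin{equation}\label{sizeS}
\log\Nm\fs\le2d\sum_{i=1}^n\h(\be_i)=2\nu B_1,\qquad\deg S\le2B_2.
\end{equation}
Take $\fr$ from Lemma~\ref{ruppert} if $\nu\ge2$, and let $\fr=(1)$ if $\nu=1$. We define $\cE$ to be the set of $\fp\in\cP_k$ dividing $\fr\fs$.

Whenever a prime $\fp$ is under discussion, we normalize $G$ and all the $G_{\be_i}$ at $\fp$. Then $\fp\nmid\fr$ means $\overline R\ne0$, and $\fp\nmid\fs$ means $\overline S\ne0$. As in~\cite{Cas}, we use that the points with algebraically independent coordinates are dense in $\Z_p^r$. Each such point $\bz$ gives an embedding $k(\bt)\hookrightarrow\Q_p$ with $\bt\mapsto\bz$.

Suppose first that $\nu=1$, so that $K=k(\bt)$. The bound for $\cE$ follows from~\eqref{sizeS}. If $\fp\notin\cE$ has norm $p>y\ge\deg S$, then $\overline S$ does not vanish on all of $\F_p^r$. So we can choose $\bz$ as above with $S(\bz)\in\Z_p^*$. Both coefficients of each linear polynomial $G_{\be_i}(\bz,X)$ are then units, and $p$ is admissible. From now on, let $\nu\ge2$.

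\smallskip
\emph{Step 1: the size of $\cE$.}
Let $\fp\in\cP_k$ with $\fp\nmid\fr$. Applying Lemma~\ref{ruppert}(ii) at any point where $\overline R\ne0$, we see that $\overline G$ has degree $\nu$ in $X$ and is irreducible over $\F_p(\bt)$. Let $v$ be the Gauss valuation of $k(\bt)$, given on polynomials by $v(P)=\ord_\fp\fc(P)$. Its residue field is $\F_p(\bt)$, so any extension of $v$ to $K$ has residue degree $\nu$. Hence there is just one extension $w$, and its value group is $\Z$.

It follows that, under an extension of $v$ to the algebraic closure, all $\nu$ roots of $G_{\be_i}$ have valuation $w(\be_i)$. Since $G_{\be_i}$ is normalized, one of its two extreme coefficients has valuation $0$, and the other has valuation $\nu|w(\be_i)|$. Thus $\ord_\fp\fs$ is a multiple of $\nu$. By~\eqref{sizeS},
$$
\sum_{\fp\in\cE}\log\Nm\fp\le\frac1\nu\log\Nm\fs+\log\Nm\fr\le2B_1+O(d^2\Gamma U).
$$

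\smallskip
\emph{Step 2: a curve with many points.}
Let $\fp\in\cP_k\setminus\cE$ have norm $p>y$. Then
\begin{equation}\label{plarge}
p>\deg S+3\delta\nu\sqrt p.
\end{equation}
In particular $\sqrt p>3\delta\nu$, and therefore $p>\deg S+\deg R$. So there are $\ba,\bb\in\Z^r$ with $R(\ba,\bb)S(\ba)\in\Z_p^*$. Put
$$
f(u,X)=\overline G(\ba+\bb u,X),\qquad\phi(u)=S(\ba+\bb u)\in\Z_p[u],
$$
and note that $\overline\phi\ne0$.

By Lemma~\ref{ruppert}(ii), $f$ defines a function field of degree $\nu$ over $\F_p(u)$ with constant field $\F_p$. By Riemann's inequality its genus is at most $(\delta-1)(\nu-1)$. By Weil's theorem it has at least $p+1-2\delta\nu\sqrt p$ places of degree one; see~\cite[Corollary~3.11.4 and Theorem~5.2.3]{Sti}.

The Sylvester determinant of $f$ and $f_X$ is a non-zero polynomial in $u$ of degree at most $(2\nu-1)\delta$. At most $2\delta\nu^2\le\delta\nu\sqrt p$ places lie over its zeros or over $u=\infty$. By Kummer's theorem~\cite[Theorem~3.3.7]{Sti}, the other places of degree one give distinct pairs $(u_0,x_0)\in\F_p^2$ in which $x_0$ is a simple root of $f(u_0,X)$. Let $N(u_0)$ be the number of simple roots of $f(u_0,X)$ in $\F_p$. By~\eqref{plarge},
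$$
\sum_{u_0\in\F_p}N(u_0)>p-3\delta\nu\sqrt p>\deg S\ge\sum_{u_0\in\F_p}\ord_{u_0}\overline\phi.
$$
So we can fix an integer $u_0$ for which $N(u_0)>j$, where $j=\ord_{u_0}\overline\phi$.

\smallskip
\emph{Step 3: the embedding.}
The coefficient of $Y^j$ in $\phi(u_0+pY)$ has $p$-adic valuation exactly $j$. Hence $\phi(u_0+pY)=p^i\phi_1(Y)$, where $i\le j$, $\phi_1\in\Z_p[Y]$ and $\overline{\phi_1}\ne0$. Since $\deg\phi_1<p$, the polynomial $\phi_1$ takes a unit value at some integer. So there is an integer $u_1\equiv u_0\pmod p$ with $v_p(\phi(u_1))\le j$.

Choose $\bz\in\Z_p^r$, with algebraically independent coordinates, so close to $\ba+\bb u_1$ that
$$
\bz\equiv\ba+\bb u_0\pmod p\qquad\text{and}\qquad v_p(S(\bz))\le j.
$$
The embedding $\bt\mapsto\bz$ has $\nu$ extensions $\sigma:K\hookrightarrow\overline\Q_p$, one for each root of $G(\bz,X)$. By Hensel's lemma, at least $N(u_0)$ of them take values in $\Q_p$.

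For each $i$ we have $G_{\be_i}(\bz,X)=c_i\prod_\sigma(X-\sigma\be_i)\in\Z_p[X]$ with some $c_i\ne0$. Gauss's lemma gives $v_p(c_i)\ge\sum_\sigma\max\{0,-v_p(\sigma\be_i)\}$, and so
$$
v_p(S_i(\bz))=2v_p(c_i)+\sum_\sigma v_p(\sigma\be_i)\ge\sum_\sigma|v_p(\sigma\be_i)|.
$$
Summing over $i$, we find that
$$
\sum_\sigma\sum_{i=1}^n|v_p(\sigma\be_i)|\le j<N(u_0).
$$
The inner sum is an integer whenever $\sigma(K)\subseteq\Q_p$. It therefore vanishes for one such $\sigma$, and $p$ is admissible.

Finally, every $\fp\in\cP_k$ of norm less than $p_0$ either has norm at most $y$ or belongs to $\cE$. This gives~\eqref{key}. \qed

\section{Prime ideals of degree one}\label{sec:primes}

\subsection{Background and main result}
The error term of~\cite{FSW} quoted in the introduction exceeds the main term until $x$ has order at least $(\log|D_k|\log\log|D_k|)^{1/(1-\theta)}$. The double logarithm can be removed by smoothing. This is a standard device (compare~\cite{GM,LMO}), and we include the argument in the form that we need.

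\begin{lemma}\label{PIT}
Let $k$ be a number field such that $\zeta_k(s)\ne0$ for $\Rea s>\theta$, where $1/2\le\theta<1$. Put $\cL=\log(3|D_k|)$. Then, for all $x\ge0$ and $T\ge4$,
$$
\vartheta_k(x)=x+O\bigl(x/T+x^\theta\cL\log^2T\bigr).
$$
\end{lemma}

\subsection{Proof of Lemma~\ref{PIT}}
We may assume that $x\ge1$. By Minkowski's bound, $e=[k:\Q]\ll\cL$. Hence, by~\cite[Sections~5 and~6]{LO}, the number of non-trivial zeros of $\zeta_k$ with ordinate in $[t-1,t+1]$ is $O(\cL\log(|t|+2))$, and the same bound holds for $(\zeta_k'/\zeta_k)(-1/2+it)$.

Let $w$ be the trapezoidal majorant or minorant of the indicator function of $(1/2,1]$ whose sloping parts have width $1/T$. Its Mellin transform $W(s)=\int_0^\infty w(u)u^{s-1}\,du$ is entire, and $W(1)=1/2+O(1/T)$. Integration by parts gives
$$
W(s)\ll\min\{1,|s|^{-1},T|s|^{-2}\},\qquad-1/2\le\Rea s\le2.
$$
With $\Lambda$ the von Mangoldt function on ideals of $k$,
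$$
\sum_\fa\Lambda(\fa)w(\Nm\fa/x)=-\frac1{2\pi i}\int_{\Rea s=2}\frac{\zeta_k'(s)}{\zeta_k(s)}W(s)x^s\,ds.
$$
Move the line of integration to $\Rea s=-1/2$. The pole at $1$ contributes $W(1)x$, and the point $0$ contributes $O(e)$. The non-trivial zeros and the new integral contribute
$$
\ll x^\theta\cL\sum_{j\ge1}\log(j+1)\min\{j^{-1},Tj^{-2}\}\ll x^\theta\cL\log^2T.
$$
Therefore $\psi_k(x)=\sum_{\Nm\fa\le x}\Lambda(\fa)$ satisfies
$$
\psi_k(x)-\psi_k(x/2)=x/2+O\bigl(x/T+x^\theta\cL\log^2T\bigr).
$$
Applying this to each $x/2^j\ge1$ and summing, we obtain the lemma with $\psi_k$ in place of $\vartheta_k$.

It remains to compare the two functions. The ideals whose norm is not a prime contribute $O(e\sqrt x)$ to $\psi_k(x)$. The ramified prime ideals divide the different, so they contribute at most $\log|D_k|$. Both amounts are $O(x^\theta\cL)$. \qed

\section{Upper bounds for the least admissible prime}\label{sec:upper}

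\subsection{Finitely generated fields}

\begin{proof}[Proof of Theorem~\ref{general}]
Implied constants may depend on $\theta$. We have $\cL\le Z^{1-\theta}$ and $B\le ZT$. Also $\Gamma\le U$, since $\Gamma=0$ when $r=0$, and so $d^2\Gamma^2\le Z$. It follows that
$$
y=2B_2+O(Z\sqrt T)\ll ZT.
$$
By Lemma~\ref{PIT},
\begin{equation}\label{range}
\vartheta_k(x)=x+O(ZT^\theta\log^2T)\qquad\text{whenever }0\le x\ll ZT.
\end{equation}
Taking $x=y$ and using~\eqref{key}, we get
\begin{equation}\label{almost}
\vartheta_k(p_0-1)\le2B+O(ZT^\theta\log^2T)\ll ZT.
\end{equation}
Lemma~\ref{PIT}, with a large constant in place of $T$, shows that $\vartheta_k(x)\ge x/2$ once $x/Z$ is large enough. Hence $p_0\ll ZT$. So~\eqref{range} applies to $x=p_0-1$, and the theorem follows from~\eqref{almost}.
\end{proof}

We note a convenient form of Theorem~\ref{general}. If $\theta<\lambda<1$, then $T^\theta\log^2T\ll_{\theta,\lambda}T^\lambda$, and so
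\begin{equation}\label{lambda}
p_0\le2B+O_{\theta,\lambda}\bigl(B^\lambda Z^{1-\lambda}+Z\bigr)\le(2+\varepsilon)B+O_{\theta,\lambda,\varepsilon}(Z).
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor}]
By Theorem~\ref{QRH}, we may take $\theta=0.8749$ and $\lambda=7/8$ in~\eqref{lambda}. Lemma~\ref{disc} gives $Z\ll(d^2U)^8$, which proves~(i).

For~(ii), let $\eta>0$. The prime number theorem gives $|\vartheta_\Q(x)-x|\le\eta x+O_\eta(1)$, and we have $y\le(2+\eta)B_2+O_\eta(d^2\Gamma^2)$. Insert these in~\eqref{key} and take $\eta$ small in terms of $\varepsilon$.
\end{proof}

\subsection{Number fields}

\begin{proof}[Proof of Theorem~\ref{main}]
Here $k=K$, $\Gamma=0$ and $|D_K|\ge3$. With $\theta=0.8749$ we have $Z\ll(\log|D_K|)^8$. Apply~\eqref{lambda} with $\lambda=7/8$, and then the second assertion of Lemma~\ref{disc}.
\end{proof}

Like~\cite[Section~4]{DSS}, the next proof applies Chebyshev's method to a product of polynomial values; see also~\cite{Vol}. The saving comes from Erd\H{o}s's device of first deleting the most divisible factors.

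\begin{proof}[Proof of Theorem~\ref{elementary}]
Let $f=F_\al$, with $\al$ from Lemma~\ref{primitive}, so that $M(f)\le d^{2d}\exp(dA)$. By~\cite[Theorem~1]{Mah64}, its discriminant satisfies $|\Delta|\le d^dM(f)^{2d-2}$. The logarithmic norms of the prime ideals at which some $\be_i$ is not a unit have sum at most $2B$. Let $Q$ be the product of the rational primes which lie below these ideals or divide $30\Delta$. Then
$$
\log Q\le2B+\log(30|\Delta|)\le(d+A+B)^{O(1)}.
$$
By Hensel's lemma, a prime $p\nmid Q$ which divides a value $f(j)$, $j\in\Z$, is admissible. Put $L=\lceil Cd\log Q\rceil$, where $C$ is a large absolute constant. For $1\le j\le L$ we have $0<|f(j)|\le M(f)(L+1)^d$. So it suffices to show that $f(1)\cdots f(L)$ has a prime factor not dividing $Q$. Suppose that it has none.

For each root $\xi$ of $f$ in $\C$, or in $\overline\Q_\ell$ for a prime $\ell\mid Q$, choose $j_\xi\in\{1,\ldots,L\}$ nearest to $\xi$. Let $J$ consist of the elements of $\{1,\ldots,L\}$ which are never chosen, and put $V=\prod_{j\in J}|f(j)|$. The number $Q$ has $O(\log Q/\log\log Q)$ prime factors. So for large $C$,
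\begin{equation}\label{sizeJ}
L\le\bigl(1+1/\log\log Q\bigr)|J|\le2|J|.
\end{equation}

For a complex root we have $|j-\xi|\ge|j-j_\xi|/2$. Each positive integer occurs at most twice as $|j-j_\xi|$, and thus
$$
V\ge\bigl(|J|!\,4^{-|J|}\bigr)^d\ge(|J|/12)^{d|J|}.
$$
Since $f$ is primitive, $|f(j)|_\ell$ is the product of $|j-\xi|_\ell$ over the $\ell$-adic roots with $|\xi|_\ell\le1$. For each of them, $|j-\xi|_\ell\ge|j-j_\xi|_\ell$, whence
$$
\prod_{j\in J}|j-\xi|_\ell\ge|(j_\xi-1)!\,(L-j_\xi)!|_\ell\ge\ell^{-L/(\ell-1)}.
$$
By Mertens' estimate, it follows that
$$
\log V\le dL\sum_{\ell\mid Q}\frac{\log\ell}{\ell-1}\le dL(\log\log Q+O(1)).
$$
The two bounds for $V$ and~\eqref{sizeJ} give $\log L\le\log\log Q+O(1)$, with a constant independent of $C$. This is false for large $C$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

\subsection{Dependence on the prescribed elements}

\begin{proof}[Proof of Theorem~\ref{sharp}]
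Fix generators of $K$, and allow implied constants to depend on $K$, on $\bt$ and on these generators. By Landau's prime ideal theorem, $\vartheta_k(x)\sim x$. So~\eqref{key} gives $p_K(b)\le(2+o(1))b$.

In the other direction, fix integral ideals $\fc_1,\ldots,\fc_h$ representing the ideal classes of $k$, and let $x$ be large. We divide the $\fp\in\cP_k$ of norm at most $x$ into two sets, with products $\fa$ and $\fb$. Those dividing $\fc_1\cdots\fc_h$ go into $\fa$. Each of the others, in turn, goes into the product which currently has the smaller norm. Then both $\log\Nm\fa$ and $\log\Nm\fb$ equal $\vartheta_k(x)/2+O(\log x)$.

For some $j$ the ideal $\fa\fc_j\fb^{-1}$ is principal. By Dirichlet's unit theorem, it has a generator $\be$ such that, for all $\tau:k\hookrightarrow\C$,
$$
\log|\tau\be|=e^{-1}\log|\Nm_{k/\Q}\be|+O(1)=O(\log x).
$$
Take $n=1$ and $\be_1=\be$. As $\be\in k$, we have $\g(\be)=0$, and $\h(\be)$ is the Weil height. The ideals $\fa\fc_j$ and $\fb$ are coprime, so $\be$ is a unit at no $\fp\in\cP_k$ of norm at most $x$. Thus
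\begin{equation}\label{example}
p_0>x,\qquad B=\log\Nm\fb+O(\log x)=\tfrac12\vartheta_k(x)+O(\log x).
\end{equation}
Choosing $x=(2-\varepsilon)b$ shows that $p_K(b)>(2-\varepsilon)b$ for all large $b$. This proves the first assertion.

Let $\Theta\in[1/2,1]$ be the supremum of the real parts of the zeros of $\zeta_k$. The bound $p_K(b)\le2b+O(b^\lambda)$ holds for $\lambda=1$ by the first assertion, and for $\Theta<\lambda<1$ by~\eqref{lambda}. Conversely, suppose that it holds for some $\lambda\in(0,1)$. By~\eqref{example}, we have $x\le\vartheta_k(x)+O(x^\lambda)$. So there is $C$ such that
$$
E(x)=\psi_k(x)-x+Cx^\lambda\ge0\qquad\text{for all }x\ge1.
$$
For $\Rea s>1$,
\begin{equation}\label{mellin}
\int_1^\infty E(x)x^{-s-1}\,dx=-\frac{\zeta_k'(s)}{s\zeta_k(s)}-\frac1{s-1}+\frac C{s-\lambda},
\end{equation}
and the right side is regular at $s=1$.

Suppose that the integral has abscissa of convergence $s_0>\lambda$. As $E\ge0$, Landau's lemma~\cite[Lemma~15.1]{MV} says that the real point $s_0$ is a singularity of~\eqref{mellin}. It must then be a zero of $\zeta_k$. The right side of~\eqref{mellin} tends to $-\infty$ as $s$ decreases to $s_0$, while the left side is non-negative. This contradiction shows that~\eqref{mellin} is holomorphic for $\Rea s>\lambda$. Hence $\Theta\le\lambda$.
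\end{proof}

\subsection{Dependence on the generators}
We adapt Montgomery's conditional construction of large least quadratic non-residues~\cite[Chapter~13]{Mon}.

\begin{proof}[Proof of Theorem~\ref{nonlinear}]
Implied constants may depend on $d$. Fix a prime $\ell\mid d$ and a primitive $2\ell$-th root of unity $\omega$. For large $x$, put
$$
E=\Q\bigl(\omega,\ (p/2)^{1/\ell}:p\le x\text{ prime}\bigr),\qquad E'=E(2^{1/\ell}).
$$
Both fields are Galois over $\Q$, and both are ramified exactly at the primes $p\le x$. A positive rational number is an $\ell$-th power in $\Q(\omega)$ only if it is one in $\Q$. So Kummer theory gives $[E':E]=\ell$.

The degrees of $E$ and $E'$ are $\exp(O(x/\log x))$. By Lemma~\ref{disc}, the same bound holds for $\log|D_E|$ and $\log|D_{E'}|$. By Theorem~\ref{QRH} and Lemma~\ref{PIT}, there is $z=\exp(O(x/\log x))$ with
$$
\vartheta_E(z)>2z/3\qquad\text{and}\qquad\vartheta_{E'}(z)<4z/3.
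$$
If the same primes up to $z$ split completely in $E$ and in $E'$, we would have $\vartheta_{E'}(z)=\ell\vartheta_E(z)$, which is impossible. So some prime $q\le z$ splits completely in $E$ but not in $E'$.

It follows that $q>x$ and $q\equiv1\pmod{2\ell}$. Moreover, each $p/2$ with $p\le x$ is an $\ell$-th power modulo $q$, and $2$ is not. Thus no prime $p\le x$ is an $\ell$-th power modulo $q$. All these primes are therefore inert in the subfield $K_1$ of degree $\ell$ of the $q$-th cyclotomic field.

The field $K_1$ is generated by a Gaussian period $\al_1$, and $\h(\al_1)\le\log q$. Let $\al_2$ be a root of $X^{d/\ell}-2$. This polynomial is Eisenstein over $K_1$, so $K=\Q(\al_1,\al_2)$ has degree $d$. As $K$ contains $K_1$, it embeds in no $\Q_p$ with $p\le x$. Since $q\mid D_K$, Lemma~\ref{disc} shows that $A\to\infty$ with $x$. Finally, $A\le\log(2q)\ll x/\log x$, and so $A\log A\ll x$.
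\end{proof}

\section{Comments}

For number fields, the bound that one would most like to have is
\begin{equation}\label{ideal}
p_0\le2B+O_\lambda\bigl(B^\lambda\log|D_K|+(\log|D_K|)^{1/(1-\lambda)}\bigr)
\end{equation}
for every $\lambda\in(1/2,1)$. We have proved it only for $\lambda>0.8749$. By~\eqref{lambda} and Theorem~\ref{sharp}, the bound~\eqref{ideal} holds for all $K$ and all $\lambda\in(\theta,1)$ if and only if no Dedekind zeta function vanishes in $\Rea s>\theta$. The full range is thus equivalent to the Riemann Hypothesis for all Dedekind zeta functions, and any wider half-plane improves Theorem~\ref{main} at once.

This equivalence comes from large $B$, and we do not determine the best exponent of $\log|D_K|$ when $B=0$. Fiori~\cite{Fio} constructed infinitely many Galois fields whose least completely split prime is at least $(\log|D_K|)^{2+o(1)}$. So the best exponent lies between $2$ and $8$. Under the Riemann Hypothesis for Dedekind zeta functions it is $2$.

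For $A\ge1$, Theorem~\ref{main} gives $\log p_0\ll\log(dA+B)$. This order of magnitude is correct uniformly in $d$, $A$ and $B$. Indeed, let $Q$ be the product of the primes up to $x$. In $\Q(Q^{1/d})$ all these primes are totally ramified, so $p_0>x\gg dA$. In any number field, the choice $n=1$, $\be_1=Q$ gives $p_0>x\gg B/d$. Finally, $\max\{dA,B/d\}\gg(dA+B)^{1/2}$.

The linear dependence on $A$ in Corollary~\ref{cor}(ii) is also best possible. With the same $Q$, choose $0<a<4Q$ such that $a\equiv5\pmod8$ and $a$ is a quadratic non-residue modulo each odd prime $p\le x$. Let $K=\Q(t,\al_1)$, where $\al_1^2-at^2=Q$. Then $k=\Q$, $d=\Gamma=2$ and $A\ll x$. For $p\le x$, the extension $\Q_p(\sqrt a)/\Q_p$ is unramified and quadratic, so its norms have even valuation. Since $v_p(Q)=1$, the field $K$ does not embed in $\Q_p$. Hence $p_0>x\gg A$.

\end{document}
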